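\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\def\OO{{\mathcal O}}
\def\D{\mathbf{D}}
\def\CC{\mathbf{C}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing loci and the trace map]{Derived equivalence,
non-vanishing loci and the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\setlength{\parskip}{.09 in}

\maketitle

\section{The conjecture and its known cases}

This note gives a short proof of Popa's theorem that derived equivalent
surfaces have isomorphic cohomological support loci. The argument treats all
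surfaces and all cohomological degrees at once, and it applies to threefolds and
fourfolds as well.

For a smooth projective complex variety $X$, write $\D(X)$ for the bounded
derived category of coherent sheaves. For $i \ge 0$ and $m \ge 1$ consider the
closed sets
$$V^i_m(\omega_X) := \{ \alpha ~|~ h^i(X, \omega_X \otimes \alpha) \ge m \}
\subseteq \Pic^0(X),$$
with their reduced structure. The \emph{cohomological support loci} are the sets
$V^i(\omega_X) := V^i_1(\omega_X)$. Motivated by the problem of the derived
invariance of Hodge numbers, Popa made the following prediction.

\begin{conjecture}[\cite{popa} Conjecture 1.2]\label{main}
If $X$ and $Y$ are smooth projective complex varieties and
$\D(X) \simeq \D(Y)$, then $V^i(\omega_X) \simeq V^i(\omega_Y)$ for every
$i \ge 0$.
\end{conjecture}

Part of the difficulty is that $\Pic^0(X)$ and $\Pic^0(Y)$ are isogenous
\cite{PS}, but need not be isomorphic. Two approaches to the case of surfaces
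are available.

\noindent
$\bullet$~~Popa's proof, \cite{popa} Theorem 2.1, starts from the classification
of Fourier--Mukai partners of surfaces \cite{BM}, \cite{kawamata}. It computes
the loci case by case, using results of Koll\'ar, Beauville and Pham and a
Castelnuovo--de Franchis type inequality.

\noindent
$\bullet$~~Lombardi \cite{lombardi} starts from Rouquier's isomorphism between
the groups ${\rm Aut}^0 \times \Pic^0$ of the two varieties \cite{rouquier}, and
proves the invariance of a twisted Hochschild homology. This handles $V^0$. For
$V^1$ he also uses the Hochschild--Kostant--Rosenberg decomposition, Hodge
symmetry, and results on actions of non-affine algebraic groups.

Lombardi's method also settles the conjecture for many threefolds, and
Caucci--Pareschi \cite{CP} built on it to treat all varieties of maximal
Albanese dimension. Lombardi--Popa \cite{LP} reduced the invariance of the
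components through the origin to that of the Hodge numbers $h^{0,j}$. The latter
was proved up to dimension four by Abuaf \cite{abuaf}, by applying the trace map
to an object of nonzero rank.

The proof given here is a refinement of Abuaf's trace argument. An equivalence,
suitably twisted, induces an isogeny $f \colon \Pic^0(X) \to \Pic^0(Y)$, and the
trace map shows that
$$\sum_{f(\alpha) = \beta} h^i(X, \omega_X \otimes \alpha)
\le h^i(Y, \omega_Y \otimes \beta).$$
There is a similar isogeny in the opposite direction. Because the sums run over
entire fibers, the two inequalities force $f$ to be bijective on the support
loci, even if it has a kernel. This inequality, and the way it is used, are the
new points.

None of the tools in the two approaches above is needed. Apart from
Riemann--Roch, Serre duality and textbook facts on base change and Picard
varieties, the only input is Orlov's theorem, \cite{orlov} Theorem 2.2: every
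equivalence $\D(Y) \to \D(X)$ between smooth projective varieties is isomorphic
to an integral functor with kernel in $\D(X \times Y)$. The proof for surfaces
is in \S2, and higher dimensions are discussed in \S3.

\section{A short proof for surfaces}

Throughout, equivalences are exact and $\CC$-linear, and all functors are
derived. The rank of a bounded complex of vector bundles is the alternating sum
of the ranks of its terms, and
$\chi(F,G) = \sum_j (-1)^j \dim \Hom(F, G[j])$. Popa's theorem is the case $m=1$
of the following statement.

\begin{theorem}\label{surfaces}
Let $X$ and $Y$ be smooth projective complex surfaces with
$\D(X) \simeq \D(Y)$. Then there is an isogeny
$f \colon \Pic^0(X) \to \Pic^0(Y)$ which restricts to isomorphisms
$$V^i_m(\omega_X) \simeq V^i_m(\omega_Y) \quad
\text{for all } i \ge 0 \text{ and } m \ge 1.$$
\end{theorem}

Fix an equivalence $\Psi \colon \D(Y) \to \D(X)$, with quasi-inverse $\Phi$.

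\noindent
{\bf The isogeny.}
The first lemma is the two-dimensional case of an observation in \cite{abuaf}
\S2. It is the only place where it matters that the dimension is two.

\begin{lemma}\label{rank}
There is a line bundle $L$ on $Y$ such that $\rk \Psi(L) \neq 0$.
\end{lemma}
\begin{proof}
Pick a point $x \in X$, and set $P = \Phi(\OO_x)$ and $\ch(P) = (r,c,s)$. For
every $G \in \D(Y)$ we have $\rk \Psi(G) = \chi(\Psi(G), \OO_x) = \chi(G,P)$. So
for a divisor $D$ on $Y$, Riemann--Roch gives
$$\rk \Psi(\OO_Y(-D)) = \chi(P) + c \cdot D + \frac{r}{2}\, D \cdot (D - K_Y).$$
Suppose that this vanishes for all $D$. Taking multiples of an ample divisor
gives $r = 0$ and $\chi(P) = 0$. Then $c$ is numerically trivial, and
$s = \chi(P) + c \cdot K_Y/2 = 0$. By Riemann--Roch again, $\chi(G,P) = 0$ for
all $G$, which is false for $G = \Phi(\OO_X)$.
\end{proof}

Replacing $\Psi$ by $\Psi(L \otimes -)$, and $\Phi$ accordingly, we assume from
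now on that
$$E := \Psi(\OO_Y) \quad \text{has nonzero rank.}$$
The next lemma is a small part of Rouquier's theorem, and the openness argument
that proves it goes back to \cite{rouquier}. See also \cite{abuaf} \S3, where a
similar statement is obtained from moduli spaces of complexes.

\begin{lemma}\label{map}
There is a homomorphism of abelian varieties
$f \colon \Pic^0(X) \to \Pic^0(Y)$ such that
$\Psi(f(\alpha)) \simeq E \otimes \alpha$ for all $\alpha \in \Pic^0(X)$.
\end{lemma}
\begin{proof}
Set $A = \Pic^0(X)$ and $B = \Pic^0(Y)$. For $\alpha \in A$ let
$T_\alpha = \Phi \circ (\alpha \otimes -) \circ \Psi$, so that
$T_{\OO_X} \simeq {\rm id}$ and
$T_{\alpha \otimes \alpha'} \simeq T_\alpha \circ T_{\alpha'}$. We have to show
that $\alpha \mapsto T_\alpha(\OO_Y)$ is a homomorphism from $A$ to $B$.

Let $S = A \times B$. Pulling back the kernels given by Orlov's theorem to
$X \times Y \times S$ yields functors $\Psi_S$ and $\Phi_S$ between
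$\D(Y \times S)$ and $\D(X \times S)$. Let $\cP_X$ and $\cP_Y$ be the pullbacks
of Poincar\'e bundles from $X \times A$ and $Y \times B$. By base change, the
perfect complex
$$K = \Phi_S \big( \cP_X \otimes \Psi_S(\cP_Y) \big) \in \D(Y \times S)$$
restricts to $T_\alpha(\beta)$ on $Y \times \{(\alpha, \beta)\}$. Let
$Z \subseteq Y \times S$ be the closed set of points near which $K$ is not a
line bundle placed in degree zero. By Nakayama's lemma, a point lies outside $Z$
exactly when the derived fiber of $K$ there is $\CC$, in degree zero. Thus $Z$
misses $Y \times \{(\alpha,\beta)\}$ if and only if $T_\alpha(\beta)$ is a line
bundle.

In particular, the complement $U$ of the image of $Z$ in $A$ contains the
origin, and it is open because $Y \times B$ is projective. Over the connected
variety $U \times B$, the complex $K$ is a family of line bundles on $Y$, one of
which is $\OO_Y$. Hence $T_\alpha(B) \subseteq B$ for all $\alpha \in U$. Any
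$\alpha \in A$ is a product of two elements of $U$, since the dense open sets
$U$ and $\alpha \otimes U^{-1}$ meet. So $T_\alpha(B) \subseteq B$ for all
$\alpha \in A$, and $K$ is a line bundle everywhere. Its restriction to
$Y \times A \times \{\OO_Y\}$ defines a morphism $f \colon A \to B$ with
$f(\alpha) = T_\alpha(\OO_Y)$. This morphism preserves the origin, so it is a
homomorphism.
\end{proof}

\noindent
{\bf The inequality.}
For $\beta = \OO_Y$, keeping only the term $\alpha = \OO_X$, the following is
the trace argument of \cite{abuaf}. That the line bundles preserving $E$ split
off from $E^\vee \otimes E$ is familiar from Mukai's study of semi-homogeneous
bundles \cite{mukai}.

\begin{lemma}\label{trace}
The kernel of $f$ is finite, and for all $j$ and all $\beta \in \Pic^0(Y)$ one
has
$$\sum_{f(\alpha) = \beta} h^j(X, \alpha) \le h^j(Y, \beta).$$
\end{lemma}
\begin{proof}
If $f(\alpha) = \OO_Y$, then $E \otimes \alpha \simeq E$, and taking
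determinants gives $\alpha^{\otimes \rk E} \simeq \OO_X$. So the kernel is
finite.

Fix $\beta$ and put $M = E^\vee \otimes \Psi(\beta)$. Since $\Psi$ is an
equivalence,
$$H^j(X, M) \simeq \Hom\big(\Psi(\OO_Y), \Psi(\beta)[j]\big)
\simeq H^j(Y, \beta).$$
The identity and the trace of $E$ give maps
$\OO_X \to E^\vee \otimes E \to \OO_X$ whose composition is multiplication by
$\rk E \neq 0$. For each $\alpha \in f^{-1}(\beta)$ we have
$M \simeq E^\vee \otimes E \otimes \alpha$, and therefore maps
$$s_\alpha \colon \alpha \to M \quad \text{and} \quad
t_\alpha \colon M \to \alpha \quad \text{with} \quad
t_\alpha \circ s_\alpha = {\rm id}.$$
If $\alpha \neq \alpha'$, then $t_{\alpha'} \circ s_\alpha = 0$, because a
nontrivial line bundle in $\Pic^0(X)$ has no nonzero sections. It follows that
$\bigoplus_{f(\alpha) = \beta} \alpha$ is a direct summand of $M$, and we
conclude by taking $H^j$.
\end{proof}

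\noindent
{\bf From inequalities to bijections.}
The last ingredient is purely topological. The end of its proof is the easy,
projective, case of the Ax--Grothendieck theorem.

\begin{lemma}\label{bijection}
Let $u \colon A \to A$ be a finite self-map of a projective variety. Let
$h \colon A \to \ZZ_{\ge 0}$ be a function on closed points such that the sets
$W_m = \{h \ge m\}$ are closed, and
\begin{equation}\label{fiber}
\sum_{u(a) = b} h(a) \le h(b) \quad \text{for all } b \in A.
\end{equation}
Then $u$ maps $W_m$ bijectively onto itself for every $m \ge 1$.
\end{lemma}
\begin{proof}
By (\ref{fiber}) we have $u(W_m) \subseteq W_m$. We show by descending induction
on $m \ge 1$ that $u$ permutes $W_m$ and that $h \circ u = h$ on $W_m$. For
large $m$ the set $W_m$ is empty, as $A$ is noetherian.

Assume the claim for $m+1$, and let $h(a) = m$. If $u(a)$ were in $W_{m+1}$, we
would have $u(a) = u(c)$ for some $c \in W_{m+1}$. Then (\ref{fiber}) would give
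$m + h(c) \le h(u(c)) = h(c)$, which is absurd. Thus $h \circ u = h$ on all of
$W_m$. By (\ref{fiber}), two points of $W_m$ then cannot have the same image.
Finally, the closed sets $u^k(W_m)$ decrease, so $u^k(W_m) = u^{k+1}(W_m)$ for
some $k$. As $u^k$ is injective on $W_m$, this gives $W_m = u(W_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Let $f$ be as above. Repeating the construction with $X$ and $Y$ interchanged
gives a homomorphism $g \colon \Pic^0(Y) \to \Pic^0(X)$. Both have finite
kernel, so both are isogenies. Fix $i$, and set
$$h_X(\alpha) = h^i(X, \omega_X \otimes \alpha) = h^{2-i}(X, \alpha^{-1}),$$
and likewise for $Y$. Since $f$ and $g$ commute with inversion, Lemma
\ref{trace} says that
$$\sum_{f(\alpha) = \beta} h_X(\alpha) \le h_Y(\beta) \quad \text{and} \quad
\sum_{g(\beta) = \gamma} h_Y(\beta) \le h_X(\gamma)$$
for all $\beta \in \Pic^0(Y)$ and $\gamma \in \Pic^0(X)$. In particular $f$ maps
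$V^i_m(\omega_X)$ into $V^i_m(\omega_Y)$, and $g$ maps $V^i_m(\omega_Y)$ into
$V^i_m(\omega_X)$. Composing the two inequalities shows that (\ref{fiber}) holds
for the pairs $(g \circ f, h_X)$ and $(f \circ g, h_Y)$. By Lemma
\ref{bijection}, $g \circ f$ permutes $V^i_m(\omega_X)$ and $f \circ g$ permutes
$V^i_m(\omega_Y)$. Hence
$$f \colon V^i_m(\omega_X) \longrightarrow V^i_m(\omega_Y)$$
is bijective. Isogenies are \'etale in characteristic zero, so this projective
morphism is also injective on tangent spaces, and is therefore a closed
immersion. Being surjective onto a reduced scheme, it is an isomorphism.
\end{proof}

\section{Further cases and applications}

\noindent
{\bf Higher dimension.}
Derived equivalent varieties have the same dimension $n$ (\cite{huybrechts}
Proposition 4.1). With $2-i$ replaced by $n-i$, everything after Lemma
\ref{rank} is valid for all $n$. The conclusion of Theorem \ref{surfaces} thus
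holds whenever $\Psi$ and $\Phi$ each send some line bundle to an object of
nonzero rank. This gives the following.

\begin{theorem}\label{fourfolds}
The conclusion of Theorem \ref{surfaces}, and hence Conjecture \ref{main}, holds
for derived equivalent smooth projective complex varieties of dimension
$n \le 4$.
\end{theorem}
\begin{proof}
It suffices to prove Lemma \ref{rank} for $1 \le n \le 4$. This is done in
\cite{abuaf} \S2, and I reproduce Abuaf's argument. Let $P = \Phi(\OO_x)$, and
suppose that $\chi(P \otimes \OO_Y(D)) = 0$ for all divisors $D$. Since
$\chi(\Phi(\OO_X), P) = 1$, the class $\ch(P) \in H^*(Y, \QQ)$ is nonzero. Let
$v = \ch_k(P)$ be its nonzero component of lowest degree. The coefficient of
$t^{n-k}$ in $\chi(P \otimes \OO_Y(tD))$ is $v \cdot D^{n-k}/(n-k)!$, so by
polarization
$$v \cdot D_1 \cdots D_{n-k} = 0 \quad \text{for all divisors }
D_1, \ldots, D_{n-k}.$$
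This rules out $k = 0$ and $k = n$. Let $H$ be ample. If $k = 1 < n$, then
$v \cdot H^{n-1} = v^2 \cdot H^{n-2} = 0$, contradicting the Hodge index
theorem. By that theorem, hard Lefschetz and the Lefschetz $(1,1)$ theorem, a
rational class of type $(n-1,n-1)$ orthogonal to all divisors is zero. This
rules out $k = n-1$.

Only $(n,k) = (4,2)$ remains. In this case $v \cdot H$ is orthogonal to all
divisors, hence zero. So $v$ is primitive, and $v^2 > 0$ by the Hodge--Riemann
relations. But Riemann--Roch gives
$v^2 = \chi(P,P) = \chi(\OO_x, \OO_x) = 0$.
\end{proof}

For the components through the origin, the isomorphisms in Theorem
\ref{fourfolds} can also be obtained by combining \cite{LP} with \cite{abuaf}. I
do not know of an earlier proof for the full loci that covers all threefolds or
all fourfolds.

\noindent
{\bf Equivalences defined by sheaves.}
In any dimension, the conclusion of Theorem \ref{surfaces} holds if there are
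points $x \in X$ and $y \in Y$ such that $\Phi(\OO_x)$ and $\Psi(\OO_y)$ are
shifts of sheaves. Indeed, a nonzero sheaf has nonzero Hilbert polynomial, so
Lemma \ref{rank} holds in both directions. Whether that lemma is true for an
arbitrary equivalence appears to be open; see the introduction of \cite{abuaf2}.
By the argument of \S2, a positive answer would imply Conjecture \ref{main} in
general.

\end{document}
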